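\documentclass[11pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\len}{\operatorname{len}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Cost of Replacing an Oracle by a Finite Condition in Kolmogorov Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolmogorov complexity can be relativized to an infinite oracle or conditioned on a finite string. Romashchenko, Shen and Zimand asked whether a finite condition can always reproduce the effect of an oracle, with logarithmic error, on all strings of length at most $n$ or on polynomially many of them, and whether a condition of polynomial length is enough. We answer both questions. A suitable condition always exists, and length $O(n2^n)$ suffices. Polynomial length does not suffice even for three strings: we construct a single oracle for which, at every large $n$, some three strings require a condition of length $2^{\Omega(n/\log n)}$, and some polynomially many strings require length $2^{(1-\varepsilon)n}$. Two strings never require more than $O(n)$ bits. The lower bounds are obtained by choosing the symbols of a Reed--Muller codeword so that they satisfy a universal critic, in which every short condition takes part.
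\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{S}{ide} information enters algorithmic information theory in two ways~\cite{LV,SUV}. The decompressor may receive a finite string $w$, which leads to the conditional complexity $C(u|w)$. It may instead query an infinite sequence $X$, which leads to the relativized complexity $C^X(u)$. Every finite condition can be turned into an oracle. How much more can an oracle do?

In Shannon's theory, the size of the side information is immaterial. Let $U_1,\dots,U_s$ be functions of a random variable on a finite alphabet $\mathcal U$. By the support lemma~\cite{AK75,CK}, any conditioning variable $Z$ can be replaced by a variable $Z'$ with at most $|\mathcal U|+s$ values such that $H(U_i|Z')=H(U_i|Z)$ for all $i$. If the $U_i$ are $n$-bit strings, a value of $Z'$ can thus be written with $O(sn)$ bits. Since entropy and complexity obey the same linear inequalities~\cite{HRSV}, one might expect a similar statement for individual strings.

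The matter is Question~Q4 in the list of open problems of Romashchenko, Shen and Zimand~\cite{RSZ}. Given an oracle $X$ and a set $S$ of strings of length at most $n$, they ask for a finite string $w$ such that
\begin{equation}\label{eq:question}
C(u|w)=C^X(u)+O(\log n)\qquad\text{for all } u\in S .
\end{equation}
They ask whether $w$ exists when $S$ contains all strings of length at most $n$, how long it must be, and whether polynomial length is possible. They then raise the question for sets $S$ of polynomial size.

Several known results are related. Vereshchagin~\cite{Ver02} expresses the complexity of a string relative to the halting problem as an upper limit of its complexities conditional on large integers. Muchnik and Romashchenko~\cite{MR10} study the effect of a condition that is nearly independent of the strings considered. Romashchenko and Shen~\cite{RS15} use a topological argument to give two strings prescribed conditional complexities. To our knowledge, Q4 has remained open. It presents two difficulties.

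First, a finite string tends to reveal too much. A table of the values $C^X(u)$ is not a solution of \eqref{eq:question}: from the table one can compute the first $n$-bit string with $C^X(u)\ge n$, and that string becomes simple. A solution must supply the short descriptions offered by $X$ while hiding the moment at which they run out.

Second, counting arguments say nothing about small sets $S$. The string $w$ may depend on $S$, and when $S$ has polynomial size, the whole requirement \eqref{eq:question} can be written down in polynomially many bits. A superpolynomial lower bound must explain why none of a doubly exponential number of candidates $w$ meets this short specification.

We overcome the second difficulty with the idea behind the work of Hamdi, Wagner and G\"und\"uz~\cite{HWG} on lossy compression with realism constraints, which builds on~\cite{Theis}. There, countably many statistical tests, called critics, are merged into one universal critic. A random codebook has a bounded expected score under that critic, so one fixed codebook satisfies all the tests. Here, we turn each candidate $w$ into a critic that bets on the next symbol of a codeword. A further family of critics limits what the oracle can learn about the number of symbols published so far. The symbols are chosen so that the mixture of all these critics stays bounded. The code is locally decodable, and this forces any solution of \eqref{eq:question} to win more bets than a short string can.

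The outcome is that exponential length is needed already for polynomially many strings, and nearly exponential length for three strings. In particular, the support lemma has no counterpart for Kolmogorov complexity. We overcome the first difficulty by a separate game argument, which shows that exponential length is always enough.

Section~\ref{sec:background} recalls the tools we use, and Section~\ref{sec:model} formalizes the problem. Section~\ref{sec:results} states Theorems~\ref{thm:exist}, \ref{thm:three} and~\ref{thm:poly}. The appendices contain the proofs.

\section{Background}\label{sec:background}

\subsection{Notation}
Strings are binary, $|u|$ is the length of $u$, and $[k]=\{1,\dots,k\}$. Logarithms are to base $2$, and $n\ge2$ throughout. We write $C(u|w)$ for plain Kolmogorov complexity and $C^X(u|w)$ for its version with oracle $X$. Unless stated otherwise, the constants in $O(\cdot)$ depend only on the underlying universal machines. In particular, they do not depend on $X$, on $w$, or on the length of $w$.

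\subsection{Background on Kolmogorov complexity}
We use three standard facts~\cite{SUV}. The first two hold relative to any oracle.
\begin{itemize}
\item \emph{Chain rule.} If $u$ and $v$ have length $O(n)$, then $C(u,v|w)=C(u|w)+C(v|u,w)+O(\log n)$.
\item \emph{Counting.} Fewer than $2^k$ strings satisfy $C(u|w)<k$. Conversely, suppose that a set $A$ of size $2^{O(n)}$ is enumerated by an algorithm that is given $w$ and $O(\log n)$ further bits. Then $C(u|w)\le\log|A|+O(\log n)$ for all $u\in A$.
\item \emph{Muchnik's theorem}~\cite{Muchnik}. If $u$ and $v$ have length at most $n$, there is a string $p$ of length $C(u|v)+O(\log n)$ such that $C(p|u)=O(\log n)$ and $C(u|p,v)=O(\log n)$.
\end{itemize}

\subsection{Background on critics}
In~\cite{HWG}, a critic for a distribution is a score $\delta$ with $\mathbb E[2^\delta]\le1$. We need a sequential version, and we work with $2^\delta$ in place of $\delta$. Consider a process made of moves of two kinds. A \emph{choice} selects one symbol from a finite non-empty set. Every other move is \emph{forced}.

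\begin{definition}\label{def:critic}
A \emph{critic} is a non-negative number $V$ that depends on the history of the process and has three properties. Its initial value is at most $1$. A forced move never increases it. At a choice, the average of its new value over the candidate symbols is at most its current value.
\end{definition}

If the symbols were drawn uniformly, then $\log V$ would be a critic in the sense of~\cite{HWG} after any fixed number of moves.

\begin{lemma}\label{lem:universal}
Let $V_1,V_2,\dots$ be rational-valued critics, and let $\theta_1,\theta_2,\dots$ be a computable sequence of positive rational weights with sum at most $1$. Suppose that each choice can affect only finitely many critics, and that their indices and their new values for every candidate symbol can be computed from the history. Then there is a computable rule for making the choices under which $V_i\le1/\theta_i$ for all $i$ and at all times.
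\end{lemma}

The proof, given in Appendix~\ref{app:aux}, keeps the \emph{universal critic} $\sum_i\theta_iV_i$ below $1$. Mixtures of tests go back to Martin-L\"of and Levin (see~\cite{LV}), and the selection rule is the method of conditional expectations~\cite{ES73}.

\section{Model for the emulation of an oracle}\label{sec:model}

\begin{definition}\label{def:emulation}
Let $X$ be an oracle, $S$ a finite set of strings, and $\Delta\ge0$. A string $w$ \emph{emulates $X$ on $S$ with error $\Delta$} if
\[
\big|C(u|w)-C^X(u)\big|\le\Delta\qquad\text{for all } u\in S .
\]
We denote by $\len_X(S,\Delta)$ the least length of such a string, with the value $\infty$ if there is none.
\end{definition}

The string $w$ may depend on $X$ and on $S$ in any way. It need not be computable from them, and the algorithms that use it have no time limit. Our lower bounds hold under this permissive definition.

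Below, $c_0$ denotes a sufficiently large constant that depends only on the universal machines, and the error $\Delta$ is an integer with $\Delta\ge c_0\log n$. Question~Q4 concerns the case $\Delta=O(\log n)$. We write $\{0,1\}^{\le n}$ for the set of strings of length at most $n$.

\section{Results}\label{sec:results}

\subsection{A finite condition always exists}

\begin{theorem}\label{thm:exist}
There is a constant $c$ with the following property. For every oracle $X$ and all positive integers $n$ and $m$, there is a string $w$ of length at most $c(n+m)2^m$ such that
\[
\Big|\min\{C(u|w),m\}-\min\{C^X(u|n,m),m\}\Big|\le c
\qquad\text{for all } u\in\{0,1\}^{\le n}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:exist}. Take $m=n+O(1)$, so that the minima have no effect. We obtain a string $w$ of length $O(n2^n)$ with $C(u|w)=C^X(u|n)+O(1)$ for all $u\in\{0,1\}^{\le n}$. This gives \eqref{eq:question} for every $S\subseteq\{0,1\}^{\le n}$, and so answers both existence questions in Q4 affirmatively. Smaller values of $m$ give the optimal trade-off between length and error on the set of all strings.

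\begin{corollary}\label{cor:all}
If $c_0\log n\le\Delta\le n$, then
\[
\max_X\ \len_X\big(\{0,1\}^{\le n},\Delta\big)\le 2^{\,n-\Delta+O(\log n)} .
\]
Moreover, for some $X$, every string that emulates $X$ on $\{0,1\}^{\le n}$ with error $\Delta$ has length at least $\lfloor2^{\,n-\Delta-O(\log n)}\rfloor$.
\end{corollary}

The lower bound here is a simple counting argument, which uses exponentially many strings. Our main results show that very few strings are needed.

\subsection{Three strings}

\begin{theorem}\label{thm:three}
There is an oracle $X$ such that, for all $n$ and all integers $\Delta$ with $c_0\log n\le\Delta\le\sqrt n/30$, some set $S\subseteq\{0,1\}^{\le n}$ of three strings satisfies
\[
\len_X(S,\Delta)>2^{\,n/(60\Delta)} .
\]
\end{theorem}

The proof is in Appendices~\ref{app:oracle} and~\ref{app:three}. For logarithmic error, the required length is $2^{\Omega(n/\log n)}$. At the other end of the range, there are three strings on which every condition of length at most $2^{\sqrt n/2}$ makes an error greater than $\lfloor\sqrt n/30\rfloor$. The infinite length of $X$ is not the cause. By Theorem~\ref{thm:exist}, $X$ may be replaced by a finite string at the price of $O(\log n)$ in the error. Hence there are finite conditions whose effect on three strings cannot be reproduced by any condition of polynomial length.

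The mechanism is as follows. The oracle stores a multilinear polynomial $P$ on $\F^d$, where $\F$ is a finite field. An algorithm publishes the values of $P$ on the cube $\{0,1\}^d$ one at a time, until it falls silent. Let $a$ be the last point published, let $x\in\F^d$ be random, and let $\ell$ be the line through $a$ and $x$. The three strings encode
\[
(x,P(x)),\qquad (a,\ell,P|_\ell),\qquad (a,x).
\]
An emulating string $w$ must predict $P(x)$ from $x$ while leaving $(a,x)$ incompressible. It therefore predicts $P$ on a sizeable part of $\ell$, and line decoding~\cite{BF90,STV} then yields a short list containing $P(a)$. For $a$ to remain incompressible, $w$ must achieve this for many points of the cube, each at the time when it is the latest one published. It can do so a few times by adding new predictions. Every other success amounts to guessing a value before its publication. The universal critic limits the number of such guesses to about $|w|$ above the level of chance.

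\subsection{Polynomially many strings}

\begin{theorem}\label{thm:poly}
The oracle $X$ of Theorem~\ref{thm:three} can be chosen to have the following property as well. For all $n$ and all integers $\Delta\ge c_0\log n$ and $\kappa$ with $22\Delta\le\kappa\le n/4$, some set $S\subseteq\{0,1\}^{\le n}$ with $|S|\le2^{\kappa+1}$ satisfies
\[
\log\len_X(S,\Delta)>n-\frac{11n\Delta}{\kappa}-3\kappa .
\]
\end{theorem}

The proof is in Appendices~\ref{app:oracle} and~\ref{app:poly}. Fix $c\ge c_0$ and $\varepsilon\in(0,1)$, and take $\Delta=\lceil c\log n\rceil$ and $\kappa=\lceil22\Delta/\varepsilon\rceil$. For all large $n$, we obtain a set of $n^{O(c/\varepsilon)}$ strings that requires a condition of length $2^{(1-\varepsilon)n}$. In view of Theorem~\ref{thm:exist}, the constant in the exponent is best possible. Restricting attention to polynomially many strings thus saves almost nothing.

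\subsection{Two strings}

The number three in Theorem~\ref{thm:three} cannot be lowered.

\begin{proposition}\label{prop:two}
For every oracle $X$ and every $S\subseteq\{0,1\}^{\le n}$ with $|S|\le2$, we have $\len_X(S,c_0\log n)=O(n)$.
\end{proposition}

This is essentially the argument of Romashchenko and Shen~\cite{RS15}. We include it in Appendix~\ref{app:two} to complete the picture.

\section{Conclusion}

We have answered Question~Q4 of~\cite{RSZ}. On strings of bounded length, finite conditions can do whatever oracles can do, but they cannot do it concisely. With logarithmic error, the worst-case length is linear for two strings, at least $2^{\Omega(n/\log n)}$ for three, at least $2^{(1-\varepsilon)n}$ for polynomially many, and never more than $O(n2^n)$. The universal critic is what allows one oracle to defeat all short conditions, at all lengths and errors in the stated ranges.

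Two quantitative questions remain. We do not know whether a bounded number of strings can force length $2^{\Omega(n)}$. Nor do we know whether, for a bounded number of strings, polynomial length suffices when the permitted error is much larger than $\sqrt n$. In our proof, both limits come from the parameters of Reed--Muller codes, so other locally decodable codes are a natural place to look.

\appendices

\section{Auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:universal}}
Let $V=\sum_i\theta_iV_i$. Initially $V\le1$, and forced moves do not increase $V$. At a choice, the average of the new value of $V$ over the candidate symbols is at most its current value. Select the first symbol that minimizes the new value. This requires comparing finite sums of rationals only, so the rule is computable. It maintains $V\le1$. As all terms are non-negative, $\theta_iV_i\le1$ for every $i$.\hfill\IEEEQED

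\subsection{Polynomials that agree with short lists}
The next lemma is a standard bound of Johnson type.

\begin{lemma}\label{lem:list}
Let $\F$ be a field with $q$ elements, and let $L,r$ be positive integers with $q>8L^3r$. Suppose that each $\tau\in\F\setminus\{0\}$ carries a list of at most $L$ elements of $\F$. Then fewer than $4L^2$ polynomials $f$ of degree at most $r$ have the property that $f(\tau)$ lies in the list of $\tau$ for at least $q/(2L)$ values of $\tau$.
\end{lemma}
\begin{IEEEproof}
Suppose that $N=4L^2$ polynomials have this property. There are at most $qL$ pairs $(\tau,v)$ with $v$ in the list of $\tau$. The graph of each polynomial contains at least $q/(2L)$ of them, and two distinct graphs share at most $r$. By inclusion--exclusion,
\[
qL\ge\frac{Nq}{2L}-\frac{N^2r}{2}=2qL-8L^4r>qL,
\]
which is absurd.
\end{IEEEproof}

\section{Construction of the oracle}\label{app:oracle}

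\subsection{Outline}
Appendix~\ref{app:params} introduces the parameters and states Proposition~\ref{prop:core}, from which Theorems~\ref{thm:three} and~\ref{thm:poly} follow. Appendix~\ref{app:process} describes an algorithm that fixes certain blocks of the oracle. Appendix~\ref{app:critics} defines the critics that govern its choices. The two parts of the proposition are verified in Appendices~\ref{app:parti} and~\ref{app:partii}.

\subsection{Parameters and main proposition}\label{app:params}
For a tuple $g=(\kappa,d,\eta,\rho,\lambda)$ of positive integers, put
\[
q=2^\kappa,\qquad h=2^\eta,\qquad L=2^\lambda,\qquad E=h^d,\qquad M=E/q .
\]
Let $\pi_g$ be the product of $1/(i(i+1))$ over the five entries $i$ of $g$. Then $\sum_g\pi_g=1$. If all entries are at most $n$, then $\log(1/\pi_g)=O(\log n)$ and $g$ can be described by $O(\log n)$ bits. We call $g$ \emph{admissible} if
\begin{equation}\label{eq:adm}
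8L^3dh\le q,\qquad \frac{q^d}{E}\le2^\rho\le q^{d-1},\qquad M\ge2+\log\frac1{\pi_g}.
\end{equation}
Admissibility is decidable. The objects below depend on an admissible $g$, which we often omit from the notation.

Let $\F$ be the field with $q$ elements, represented by $\kappa$-bit strings in a way computable from $\kappa$. Let $H$ consist of its first $h$ elements, and list the points of $H^d$ as $a_1,\dots,a_E$. Let $Y$ consist of the first $2^\rho$ vectors of $\F^d$ whose first coordinate is $1$. For $e\in[E]$ and $y\in Y$, define the punctured line
\[
\ell(e,y)=\{a_e+\tau y:\tau\in\F\setminus\{0\}\}.
\]
It has $q-1$ points. For fixed $e$, these sets are pairwise disjoint, since the first coordinate of a point determines $\tau$.

Divide the positions of the oracle, in a computable way, into disjoint \emph{blocks} $(g,e)$ of $\kappa$ bits each, one for every admissible $g$ and every $e\in[E]$. Given an oracle $X$, let $P_g$ be the unique polynomial on $\F^d$ of degree less than $h$ in each variable whose value at $a_e$ is the content of block $(g,e)$, for all $e\in[E]$. It is computable from $X$ and $g$. Its restriction to a line has degree at most $d(h-1)<dh$.

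For a string $w$ and a point $x\in\F^d$, define the list
\[
\Lambda_w(x)=\{v\in\F: C(v|x,w)<\lambda\}.
\]
It has fewer than $L$ elements. Let $\Lambda^t_w(x)$ be the set of those elements that are printed, on input $(x,w)$, by a program shorter than $\lambda$ within $t$ steps.

\begin{proposition}\label{prop:core}
There exist an oracle $X$ and, for every admissible $g$, an index $e_g\in[E]$ with the following properties.
\begin{enumerate}
\item[(i)] $C^X(e_g)\ge\log E-2\log(1/\pi_g)-5$.
\item[(ii)] For every string $w$ with $|w|\le M$, there is a set $T_{g,w}\subseteq[E]\times Y$, enumerable from $(g,w)$ without an oracle, such that
\begin{equation}\label{eq:Tsize}
|T_{g,w}|\le\frac{12L^2}{q}\,E\,|Y| .
\end{equation}
This set contains $(e_g,y)$ whenever $P_g(x)\in\Lambda_w(x)$ holds for at least $q/L$ points $x\in\ell(e_g,y)$.
\end{enumerate}
\end{proposition}

\subsection{The algorithm}\label{app:process}
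The algorithm uses no oracle and runs in stages $t=1,2,\dots$. Each stage visits one admissible tuple, according to a computable schedule that visits each of them infinitely often.

At any moment, finitely many blocks have been fixed. Let $\mu$ denote the current distribution of an oracle that has the fixed values in these blocks and independent fair bits elsewhere. Put
\[
k_g=\lfloor\log(E\pi_g^2)\rfloor-4,\qquad K_g=2^{k_g+1}\le E\pi_g^2/8 .
\]
Let $G^t_{g,e}$ be the set of oracles with which some program of length at most $k_g$ prints $e$ within $t$ steps. This set depends on finitely many bits of the oracle and increases with $t$. Its measure under $\mu$ is a computable rational number.

Each tuple $g$ passes through \emph{epochs} $e=1,2,\dots$. To \emph{open} epoch $e$ at stage $t$ means to record $s_e=t$, to choose a symbol $b_e\in\F$, and to fix block $(g,e)$ to the value $b_e$. This is a choice in the sense of Definition~\ref{def:critic}. When stage $t$ visits $g$, it proceeds as follows.
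\begin{itemize}
\item On the first visit, it opens epoch $1$.
\item On a later visit, let $e$ be the open epoch. If $\mu(G^t_{g,e})\le\pi_g/2$, nothing happens. Otherwise the stage \emph{closes} epoch $e$ and records the set $G_{g,e}=G^t_{g,e}$, which is a forced move. It then opens epoch $e+1$.
\end{itemize}
We check in \eqref{eq:epochs} below that $e+1\le E$ whenever this occurs. It remains to say how the symbols are chosen.

\subsection{The critics}\label{app:critics}

\subsubsection{One critic for each short condition}
Fix $g$ and a string $w$ with $|w|\le M$. When epoch $e$ is being opened, define $Z_e(w,b)$, for $b\in\F$, as the fraction of directions $y\in Y$ with the following property: some polynomial $f$ of degree less than $dh$, with $f(0)=b$, satisfies
\[
f(\tau)\in\Lambda^{s_e}_w(a_e+\tau y)\quad\text{for at least } q/(2L)\text{ values }\tau\ne0 .
\]
This fraction can be computed before $b_e$ is chosen. By \eqref{eq:adm} and Lemma~\ref{lem:list}, each direction has the property for fewer than $4L^2$ values of $b$. Hence the average of $Z_e(w,b)$ over $b$ is at most $4L^2/q$. It follows that
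\[
V_{g,w}=\prod_{e\text{ opened so far}}\frac{1+Z_e(w,b_e)}{1+4L^2/q}
\]
is a critic. We give it the weight $2^{-M-2}\pi_g$.

\subsubsection{One critic for each tuple}
Let $j_g$ be the number of closed epochs of $g$, and put
\[
V_g=1-\frac1{K_g}\sum_{e=1}^{j_g}\mu(G_{g,e})+\frac{j_g\pi_g}{2K_g}.
\]
There are fewer than $K_g$ programs of length at most $k_g$, so each oracle belongs to fewer than $K_g$ of the sets $G_{g,e}$. Therefore
\begin{equation}\label{eq:clock}
V_g\ge\frac{j_g\pi_g}{2K_g}\ge0 .
\end{equation}
Initially $V_g=1$. Closing an epoch of $g$ decreases $V_g$, because $\mu(G_{g,e})>\pi_g/2$ at that moment. Closing an epoch of another tuple does not change $V_g$. Now consider any choice, made for $g$ or for another tuple. The block being fixed was uniform under $\mu$, so the old measure is the average of the possible new measures. The average of the new value of $V_g$ thus equals its old value. Hence $V_g$ is a critic. We give it the weight $\pi_g/2$.

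\subsubsection{The universal critic}
There are fewer than $2^{M+1}$ strings of length at most $M$, so all the weights sum to at most $1$. A choice made for $g$ can affect only the critics $V_{g,w}$ and the critics $V_{g'}$ of the finitely many tuples $g'$ that have a closed epoch. Their new values are computable rationals. We make the choices by the rule of Lemma~\ref{lem:universal}. At all times,
\begin{equation}\label{eq:bounds}
V_{g,w}\le\frac{2^{M+2}}{\pi_g}\qquad\text{and}\qquad V_g\le\frac2{\pi_g}.
\end{equation}
In particular, \eqref{eq:clock} gives, after each closing,
\begin{equation}\label{eq:epochs}
j_g\le\frac{4K_g}{\pi_g^2}\le\frac E2 .
\end{equation}
As $E\ge2$, the next epoch can always be opened. Moreover, every admissible $g$ has a last epoch, which is never closed. We define $e_g$ to be this epoch.

\subsection{Proof of part (i)}\label{app:parti}
Let $\mu_\infty$ be the distribution of an oracle that agrees with all the blocks ever fixed and has independent fair bits elsewhere. We claim that
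\begin{equation}\label{eq:limit}
\mu_\infty\{X: C^X(e_g)\le k_g\}\le\pi_g/2 .
\end{equation}
The event in \eqref{eq:limit} is the increasing union of the sets $G^t_{g,e_g}$. If the claim were false, then $\mu_\infty(G^t_{g,e_g})>\pi_g/2$ for some $t$. This set depends on finitely many bits, so its measure under $\mu$ equals its measure under $\mu_\infty$ at all sufficiently late stages. A late visit to $g$ would then close epoch $e_g$, which is impossible.

Summing \eqref{eq:limit} over $g$ gives at most $1/2$. Hence some oracle $X$ agrees with all the fixed blocks and satisfies $C^X(e_g)>k_g$ for every admissible $g$. We fix this oracle, and part (i) follows.

\subsection{Proof of part (ii)}\label{app:partii}
Fix $g$ and $w$ with $|w|\le M$. Put $(e,y)$ into $T_{g,w}$ if there are a stage $t$, at the end of which epoch $e$ of $g$ is open, and a polynomial $f$ of degree less than $dh$ with $f(0)=b_e$, such that
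\begin{equation}\label{eq:served}
f(\tau)\in\Lambda^t_w(a_e+\tau y)\quad\text{for at least } q/L\text{ values }\tau\ne0 .
\end{equation}
This set can be enumerated from $(g,w)$ by running the algorithm.

Suppose that $P_g(x)\in\Lambda_w(x)$ for at least $q/L$ points of $\ell(e_g,y)$. The polynomial $f(\tau)=P_g(a_{e_g}+\tau y)$ has degree less than $dh$, and $f(0)=b_{e_g}$. It satisfies \eqref{eq:served} for all large $t$, and epoch $e_g$ stays open forever. Thus $(e_g,y)\in T_{g,w}$.

We now bound the size of the set. An \emph{entry} is a pair $(x,v)$ with $v\in\Lambda_w(x)$. There are at most $Lq^d$ entries. An entry is \emph{new in epoch $e$} if it first appears at a stage $t>s_e$ at the end of which epoch $e$ is still open. Each entry is new in at most one epoch. By \eqref{eq:served}, every pair $(e,y)\in T_{g,w}$ falls under at least one of two cases.

\emph{Case 1: at least $q/(2L)$ points of $\ell(e,y)$ carry an entry that is new in epoch $e$.} For fixed $e$, the punctured lines are disjoint. Hence each entry is counted for at most one pair $(e,y)$, and the number of pairs in this case is at most
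\[
\frac{Lq^d}{q/(2L)}=2L^2q^{d-1}\le\frac{2L^2}{q}\,E\,|Y| ,
\]
where we used the second condition in \eqref{eq:adm}.

\emph{Case 2: $f(\tau)\in\Lambda_w^{s_e}(a_e+\tau y)$ for at least $q/(2L)$ values $\tau\neq0$.} The number of pairs in this case is at most $|Y|\sum_eZ_e(w,b_e)$, the sum being over all opened epochs. We have $z\le\log(1+z)\le2z$ for $z\in[0,1]$, and there are at most $E$ epochs. Taking logarithms in the first bound of \eqref{eq:bounds} and using the third condition in \eqref{eq:adm}, we get
\[
\sum_eZ_e(w,b_e)\le M+2+\log\frac1{\pi_g}+\frac{8L^2E}{q}\le\frac{(2+8L^2)E}{q}.
\]

The two cases together account for at most $(10L^2+2)E|Y|/q$ pairs. This proves \eqref{eq:Tsize} and completes the proof of Proposition~\ref{prop:core}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:three}}\label{app:three}

Let $X$ be the oracle of Proposition~\ref{prop:core}. Given $n$ and $\Delta$, choose
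\[
\lambda=3\Delta,\qquad\kappa=11\Delta,\qquad\eta=1,\qquad d=\Big\lfloor\frac n{3\kappa}\Big\rfloor,\qquad\rho=(d-1)\kappa .
\]
Then $E=2^d$, and $Y$ contains all vectors with first coordinate $1$. Since $n\ge900\Delta^2$, we have $d\ge27\Delta$. All entries of $g$ are at most $n$. The conditions \eqref{eq:adm} hold because $16d\le2^{2\Delta}$, $d\ge\kappa$, and $M\ge2^{16\Delta}$, respectively. Furthermore,
\[
\log M=d-\kappa\ge\frac{16d}{27}\ge\frac{16}{27}\Big(\frac n{33\Delta}-1\Big)\ge\frac n{60\Delta},
\]
where the last step uses $n/\Delta\ge900$. It is therefore enough to find three strings on which no $w$ with $|w|\le M$ emulates $X$.

\subsection{The three strings}
Write $e=e_g$ and $P=P_g$. At least $q^d/2$ points of $\F^d$ differ from $a_e$ in the first coordinate. By counting, one of them, say $x$, satisfies $C^X(x|e)\ge d\kappa-1$. Write $x=a_e+\tau y$ with $\tau\ne0$ and $y\in Y$. Let $f$ be the univariate polynomial $f(\sigma)=P(a_e+\sigma y)$, which has degree at most $d$. Define
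\[
u_1=(x,P(x)),\qquad u_2=(e,y,f),\qquad u_3=(e,x),
\]
with each component written in a fixed number of bits determined by $g$. The longest string is $u_2$, and its length is $d+(d-1)\kappa+(d+1)\kappa\le3d\kappa\le n$.

The oracle and $g$ determine $P$. Together with part (i) of Proposition~\ref{prop:core} and the chain rule, this gives
\begin{align*}
C^X(u_1)&\le d\kappa+O(\log n),\\
C^X(u_2)&\le d+(d-1)\kappa+O(\log n),\\
C^X(u_3)&\ge d+d\kappa-O(\log n).
\end{align*}

\subsection{No short string emulates the oracle}
Suppose that $|w|\le M$ and that $w$ emulates $X$ on $\{u_1,u_2,u_3\}$ with error $\Delta$. The constants in the terms $O(\log n)$ below do not depend on $c_0$, so we may assume that each such term is smaller than $\Delta$. We have
\begin{equation}\label{eq:lower}
C(e,x|w)\ge d+d\kappa-\Delta-O(\log n).
\end{equation}

Since $e$ has $d$ bits, $C(x|w)\ge d\kappa-\Delta-O(\log n)$. By the chain rule,
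\[
C(P(x)|x,w)\le C(u_1|w)-C(x|w)+O(\log n)\le2\Delta+O(\log n)<\lambda .
\]
Thus $P(x)\in\Lambda_w(x)$. In other words, $\tau$ belongs to the set
\[
A=\{\sigma\in\F\setminus\{0\}: f(\sigma)\in\Lambda_w(a_e+\sigma y)\},
\]
which is enumerable from $u_2$, $w$ and $g$. As $u_2$, $\tau$ and $g$ determine $u_3$, we obtain
\[
C(u_3|w)\le C(u_2|w)+\log|A|+O(\log n).
\]
Hence $\log|A|\ge\kappa-2\Delta-O(\log n)\ge\kappa-\lambda$, that is, $|A|\ge q/L$.

Part (ii) of Proposition~\ref{prop:core} now shows that $(e,y)\in T_{g,w}$. By \eqref{eq:Tsize},
\[
C(e,y|w)\le d+(d-1)\kappa+2\lambda-\kappa+O(\log n).
\]
Appending the $\kappa$ bits of $\tau$ yields
\[
C(e,x|w)\le d+d\kappa-5\Delta+O(\log n),
\]
which contradicts \eqref{eq:lower}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

We use the same oracle $X$. Given $n$, $\Delta$ and $\kappa$, choose
\[
\lambda=3\Delta,\qquad\eta=\kappa-11\Delta,\qquad d=\lfloor n/\kappa\rfloor-1,\qquad\rho=11\Delta d .
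\]
Then $\eta\ge\kappa/2$ and $d\ge3$, and all entries of $g$ are at most $n$. The first condition in \eqref{eq:adm} holds because $8d\le2^{2\Delta}$. The second holds because $E2^\rho=q^d$ and $\rho\le d\kappa/2\le(d-1)\kappa$. The third holds because $\log M=d\eta-\kappa\ge\kappa/2\ge11\Delta$. Moreover,
\[
\log M\ge\Big(\frac n\kappa-2\Big)\eta-\kappa\ge n-\frac{11n\Delta}{\kappa}-3\kappa .
\]

Write $e=e_g$ and $P=P_g$, and choose $y\in Y$ with $C^X(y|e)\ge\rho$. Encode $(e,y)$ by $d\eta+\rho=d\kappa$ bits. Part (i) of Proposition~\ref{prop:core} and the chain rule give $C^X(e,y)\ge d\kappa-O(\log n)$. Let $S$ consist of $(e,y)$ and of the strings $x$ and $(x,P(x))$ for all $x\in\ell(e,y)$. Then $|S|\le2q$, and every string in $S$ has length at most $(d+1)\kappa\le n$.

Suppose that $|w|\le M$ and that $w$ emulates $X$ on $S$ with error $\Delta$. For every $x\in\ell(e,y)$, we have $C^X(x,P(x))\le C^X(x)+O(\log n)$. By the chain rule,
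\[
C(P(x)|x,w)\le2\Delta+O(\log n)<\lambda .
\]
Thus $P(x)\in\Lambda_w(x)$ at all $q-1\ge q/L$ points of $\ell(e,y)$, and so $(e,y)\in T_{g,w}$. By \eqref{eq:Tsize},
\[
C(e,y|w)\le d\kappa+2\lambda-\kappa+O(\log n)\le d\kappa-16\Delta+O(\log n).
\]
Emulation requires $C(e,y|w)\ge d\kappa-\Delta-O(\log n)$, a contradiction. Hence $\len_X(S,\Delta)>M$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:exist} and Corollary~\ref{cor:all}}\label{app:exist}

\subsection{Outline}
We play against the enumeration of upper bounds on complexity, in the manner of the game arguments surveyed in~\cite{MMSV}. An algorithm without an oracle distributes a large supply of strings over a tree of histories. With the oracle $X$, one can follow a path in this tree. The required string is found at the end of that path.

\subsection{Claims and histories}
Fix $n$ and $m$. A \emph{claim} is a pair $(u,k)$ with $|u|\le n$ and $0\le k\le m$. Let $\Gamma$ be the number of claims. A claim is \emph{true for a string $w$} if $C(u|w)\le k$. It is \emph{true for $X$} if $C^X(u|n,m)\le k$.

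A set of claims is \emph{thin} if, for each $k$, it contains fewer than $2^{k+1}$ claims with second component $k$. The claims true for a given $w$ form a thin set, and so do those true for $X$. A thin set has fewer than $2^{m+2}$ elements. We use the following observation twice. If a fixed algorithm enumerates a thin set from some condition and oracle, then every claim $(u,k)$ in the set satisfies the bound $k+O(1)$ on the complexity of $u$, relative to that condition and oracle. Indeed, $u$ is described by its position among the claims with second component $k$, written with exactly $k+1$ bits.

A \emph{history} is a sequence of distinct marked claims, each marked either A or B, in which the A-claims form a thin set and the B-claims form a thin set. Its length is less than $D=2^{m+3}$. Let $Q$ be the least power of two with $Q\ge2\Gamma$. A \emph{name} is a self-delimiting code of $(n,m)$ followed by $D\log Q$ arbitrary bits. There are $Q^D$ names, each of length $O((n+m)2^m)$.

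\subsection{Distributing the names}
The following algorithm depends only on $(n,m)$. It grows a tree whose nodes are histories. Each name resides at one node at a time and can only move from a node to one of its children. A node of depth $j$ receives exactly $Q^{D-j}$ names when it is created. The root is the empty history and receives all the names.
\begin{enumerate}
\item As soon as a node $\sigma$ of depth $j$ is created, we create one child for each way of extending $\sigma$ to a history by an A-claim. Each of these children receives $Q^{D-j-1}$ residents of $\sigma$. This is possible because $\Gamma\le Q$.
\item Meanwhile, we enumerate the true claims of all names. Suppose that a claim $\beta$ is not a B-claim of an existing node $\sigma$ of depth $j$, and that $\beta$ is found to be true for at least $Q^{D-j-1}$ current residents of $\sigma$. Unless it already exists, we create the child that extends $\sigma$ by the B-claim $\beta$, and move exactly $Q^{D-j-1}$ of these residents to it.
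\end{enumerate}
By induction, the B-claims of a node are true for every name that it receives. They therefore form a thin set, so the second rule also creates only histories.

A name $w$ determines $(n,m)$. From $w$ we can run the algorithm and enumerate the A-claims of the nodes through which $w$ passes. These form a thin set. Hence
\begin{equation}\label{eq:Aclaim}
C(u|w)\le k+O(1)\quad\text{for every A-claim $(u,k)$ of a node that receives $w$.}
\end{equation}

\subsection{Following the oracle}
Given $X$ and $(n,m)$, we run the algorithm, enumerate the claims true for $X$, and walk down from the root. At the current node $\sigma$, we wait for one of two events. If we see a claim that is true for $X$ and is not an A-claim of $\sigma$, we move to the corresponding child. This child exists, because all A-claims on our path are true for $X$ and the claims true for $X$ form a thin set. If we see that $\sigma$ has a child created by the second rule, we move to that child.

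The depth is bounded, so the walk remains forever at some node $\sigma^*$, of depth $j$ say. Every claim true for $X$ is an A-claim of $\sigma^*$, and the second rule is never applied at $\sigma^*$. The walk enumerates the B-claims of $\sigma^*$, which form a thin set. Hence
\begin{equation}\label{eq:Bclaim}
C^X(u|n,m)\le k+O(1)\quad\text{for every B-claim $(u,k)$ of $\sigma^*$.}
\end{equation}

After the first rule has been applied at $\sigma^*$, at least $(Q-\Gamma)Q^{D-j-1}\ge\Gamma Q^{D-j-1}$ names remain there, and they never leave. Each claim that is not a B-claim of $\sigma^*$ is true for fewer than $Q^{D-j-1}$ of them, since otherwise the second rule would be applied. As there are only $\Gamma$ claims, some remaining name $w$ has all its true claims among the B-claims of $\sigma^*$.

Let $|u|\le n$. If $C^X(u|n,m)\le m$, then \eqref{eq:Aclaim} gives $C(u|w)\le C^X(u|n,m)+O(1)$. If $C(u|w)\le m$, then \eqref{eq:Bclaim} gives $C^X(u|n,m)\le C(u|w)+O(1)$. These two implications prove Theorem~\ref{thm:exist}.\hfill\IEEEQED

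\subsection{Proof of Corollary~\ref{cor:all}}
Let $c_1$ be a sufficiently large constant, and assume that $c_0\ge2c_1$.

For the upper bound, apply Theorem~\ref{thm:exist} with $m=n-\Delta+\lceil c_1\log n\rceil$. Both complexities in that theorem are at most $n+O(1)$. Removing the minima therefore changes their difference by at most $\Delta-c_1\log n+O(1)$. Removing the condition $(n,m)$ costs a further $O(\log n)$. The total error is at most $\Delta$, and the length is $2^{n-\Delta+O(\log n)}$.

For the lower bound, let $k=n-\Delta-\lceil c_1\log n\rceil$. We may assume that $k\ge0$. Let $X$ begin with $2^k$ independent uniform $n$-bit strings, followed by zeros. Each of these strings satisfies $C^X(u)\le k+O(\log n)\le n-\Delta-3$. If $w$ emulates $X$, they all lie in the set $\{u\in\{0,1\}^n: C(u|w)\le n-3\}$, which has density less than $1/4$. For a fixed $w$, this has probability at most $4^{-2^k}$. There are fewer than $2^{2^k}$ strings $w$ of length less than $2^k$, so for some $X$ none of them is an emulation.\hfill\IEEEQED

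\section{Proof of Proposition~\ref{prop:two}}\label{app:two}

Let $S=\{u_1,u_2\}$, where the two strings may coincide. Put $\delta_i=C(u_i)-C^X(u_i)$, so that $\delta_i\ge-O(1)$, and assume that $\delta_1\ge\delta_2$. From $C^X(u_2)\le C^X(u_1)+C(u_2|u_1)+O(\log n)$ and the chain rule, we get
\[
\delta_1-\delta_2\le C(u_1|u_2)+O(\log n).
\]
Let $p$ be given by Muchnik's theorem for $u_1$ and $u_2$, and let $p'$ be its prefix of length $\min\{\delta_1-\delta_2,|p|\}$. Up to $O(\log n)$, the string $p'$ is incompressible given $u_2$ and has complexity zero given $u_1$. Conditioning on $p'$ thus lowers the complexity of $u_1$ by $\delta_1-\delta_2$ and leaves that of $u_2$ unchanged, with the same precision. Consequently,
\[
C(u_i|p')=C^X(u_i)+\delta_2+O(\log n),\qquad i=1,2 .
\]
If $\delta_2\le0$, take $w=p'$.

Otherwise, let $p_i$ be a shortest program for $u_i$ given $p'$. For integers $0\le j_1,j_2\le\delta_2$, let $w(j_1,j_2)$ encode $p'$, the first $j_1$ bits of $p_1$, and the first $j_2$ bits of $p_2$. If a program is too short, we take all of it. Define
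\[
\varphi_i(j_1,j_2)=C(u_i|w(j_1,j_2))-C^X(u_i).
\]
There is a number $B=O(\log n)$ with three properties: $\varphi_i\ge-B$ when $j_i=0$; $\varphi_i\le B$ when $j_i=\delta_2$; and $\varphi_i$ changes by at most $B$ between adjacent grid points. The first holds because at most $\delta_2$ bits have then been added to $p'$. The second holds because the remaining bits of $p_i$ describe $u_i$.

Extend $\varphi_1$ and $\varphi_2$ to the square $[0,\delta_2]^2$ by bilinear interpolation. The function $\varphi_i+B(1-2j_i/\delta_2)$ is non-negative on the side $j_i=0$ and non-positive on the opposite side. By the Poincar\'e--Miranda theorem~\cite{Kulpa}, two continuous functions on a square with these sign conditions have a common zero. At a grid point nearest to that zero, both $\varphi_1$ and $\varphi_2$ are $O(\log n)$ in absolute value. The corresponding string $w(j_1,j_2)$ has length $O(n)$, as required.\hfill\IEEEQED

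\end{document}
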